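\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{remark}{Remark}

\title[The optimal mixing rate for recurrence]{The optimal mixing rate for recurrence in random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast correlations must decay to force the quenched and annealed recurrence rates to equal the dimension $d$ of the stationary measure. For $d$-regular measures and a nonincreasing rate $\theta_n$, the condition is exactly $\sum_n\theta_n^{d/(d+2)}<\infty$. The critical exponent $1+2/d$ cannot be lowered even for $C^\infty$ maps. We also show that no rate of mixing suffices when the lower local dimension vanishes.
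\end{abstract}

\section{Introduction}

Quantitative recurrence compares the time an orbit needs to come back within distance $r$ of its starting point with the measure of the ball of radius $r$. The recurrence rates never exceed the local dimensions \cite{BS}. They are equal to them when correlations of Lipschitz observables decay super-polynomially and the lower dimension is positive \cite{S,RS}. Marie and Rousseau \cite{MR} defined quenched and annealed return times for random dynamical systems and proved the same equalities under the same hypotheses. The purpose of this paper is to find the exact amount of mixing that their theorem needs.

For polynomial decay $n^{-\gamma}$, the known results leave a wide gap. Saussol \cite{S} observed that, for a $C^1$ map of a $D$-dimensional manifold with entropy $h>0$ and top Lyapunov exponent $\lambda^+$, it suffices that $\gamma>1+(D+2)\lambda^+/h$; here $h/\lambda^+$ is at most the dimension of the measure. P\`ene and Saussol \cite{PS} treated polynomially mixing systems modelled by a Young tower. In the other direction, Galatolo, Rousseau and Saussol \cite{GRS} found toral skew products for which the equalities fail, but the decay they establish is slower than $n^{-1/2}$. Recent finer laws for return times assume much faster mixing (e.g.\ \cite{A,PRS}).

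We show that the threshold is
\[\gamma=1+\frac2d,\]
where $d$ is the lower local dimension. Above it, both return times equal $1/\mu(B(x,r))$ up to a factor $|\log r|^{1+\eps}$. This needs neither regularity of the maps, nor entropy, nor a product invariant measure, and for the annealed first return time it needs no aperiodicity. At the threshold the recurrence rates can already be zero. The dichotomy holds even at logarithmic scales: for Lebesgue measure on the circle, the rate $n^{-3}(\log n)^{-3-\eps}$ is sufficient and the rate $n^{-3}(\log n)^{-3}$ is not.

After the definitions of Section 2, the positive results are stated in Section 3. Their proof keeps the two steps of \cite{S,RS}, excluding first very close returns and then early ones. The gain comes from the classical device of random signs, which lets us use the decay of correlations once for a whole covering instead of once for each ball.

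Section 4 gives a counterexample for every nonincreasing rate that violates our condition. The same construction gives a negative answer to a question left open in \cite[Section 2.2]{RS} about points of zero lower dimension. It is related to Owen's scrambling of digits \cite{Ow} in numerical integration.

In Section 5 we reach every exponent below $1+2/d$ with $C^\infty$ skew products similar to those of \cite{GRS}. Two known ideas enter there: zero entropy is compatible with pairwise independence \cite{F}, and a few linear constraints can be met on a small sample space \cite{KM}. The main proofs are gathered in the last section.

\section{Random dynamical systems and return times}

Let $X$ be a compact doubling metric space, for instance a compact Riemannian manifold or a compact subset of $\R^D$. Balls are open. Let $\vartheta$ preserve a probability space $(\Omega,\P)$, and let $T_\omega:X\to X$ be maps such that $(\omega,x)\mapsto T_\omega x$ is measurable. Put
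\[S(\omega,x)=(\vartheta\omega,T_\omega x),\qquad x_n=T_{\vartheta^{n-1}\omega}\circ\dots\circ T_\omega x .\]
Let $\nu$ be an $S$-invariant probability measure with marginals $\P$ and $\mu$. We assume that it disintegrates as $d\nu=d\nu_x(\omega)\,d\mu(x)$, which is automatic when $\Omega$ is Polish. The setting of \cite{MR} is $\nu=\P\otimes\mu$, that is, $\nu_x=\P$.

\begin{definition}[\cite{MR}]
For $r>0$ and an integer $p\ge0$, the quenched and annealed return times are
\[\tau^\omega_{r,p}(x)=\inf\{n>p:\dist(x_n,x)<r\},\qquad \mathbf T_{r,p}(x)=\int\tau^\omega_{r,p}(x)\,d\nu_x(\omega).\]
The lower recurrence rates are
\[\underline R^\omega(x)=\lim_{p\to\infty}\liminf_{r\to0}\frac{\log\tau^\omega_{r,p}(x)}{-\log r},\qquad
\underline{\mathbf R}(x)=\lim_{p\to\infty}\liminf_{r\to0}\frac{\log\mathbf T_{r,p}(x)}{-\log r}.\]
The upper rates $\overline R^\omega(x)$ and $\overline{\mathbf R}(x)$ are defined with $\limsup$.
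\end{definition}

The local dimensions $\underline d_\mu(x)$ and $\overline d_\mu(x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. We write $\|\varphi\|=\sup|\varphi|+\mathrm{Lip}(\varphi)$.

\begin{definition}
Correlations decay at rate $\theta_n>0$ if, for all $n\geq1$ and all Lipschitz $\varphi,\psi:X\to\R$,
\[\Big|\int\varphi(x)\psi(x_n)\,d\nu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le\theta_n\|\varphi\|\,\|\psi\|.\]
\end{definition}

A single map is an i.i.d.\ system with trivial noise, and its quenched and annealed quantities coincide. Our counterexamples are of this kind, so they apply to both notions at once.

\section{Recurrence rates and pointwise dimension}

In this section correlations decay at rate $\theta_n$. We fix radii $\rho_n\in(0,1]$ such that
\begin{equation}\label{radii}
\sum_n\theta_n\rho_n^{-2}<\infty,
\end{equation}
and we put $G=\{x\in X:\sum_n\mu(B(x,\rho_n))<\infty\}$.

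\subsection{Quenched return times}

\begin{theorem}\label{quenched}
For $\nu$-almost every $(\omega,x)$ with $x\in G$, there are only finitely many $n$ with $x_n=x$. Moreover, for every $p\geq0$ such that $x_n\ne x$ for all $n>p$, and every $a>1$,
\[|\log r|^{-a}\le\mu(B(x,r))\,\tau^\omega_{r,p}(x)\le|\log r|^a\qquad\text{for all small }r.\]
\end{theorem}

\subsection{Annealed return times}
After averaging, no restriction on $p$ remains.

\begin{theorem}\label{annealed}
For $\mu$-almost every $x\in G$, every $p\ge0$ and every $a>1$,
\[|\log r|^{-a}\le\mu(B(x,r))\,\mathbf T_{r,p}(x)\le|\log r|^a\qquad\text{for all small }r.\]
\end{theorem}

\begin{corollary}\label{rates}
The equalities
\begin{equation}\label{equal}
\underline R^\omega(x)=\underline{\mathbf R}(x)=\underline d_\mu(x),\qquad \overline R^\omega(x)=\overline{\mathbf R}(x)=\overline d_\mu(x)
\end{equation}
hold for $\nu$-almost every $(\omega,x)$ in each of the following cases:
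\begin{enumerate}[(i)]
\item $\theta_n=O(n^{-\gamma})$, $\underline d_\mu(x)>0$ and $\gamma>1+2/\underline d_\mu(x)$;
\item for some $d>0$, $\sum_n\theta_n^{d/(d+2)}<\infty$ and $\mu(B(x,r))=O(r^d)$ as $r\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\rho_n=n^{-1/\delta}$ with $\delta>2/(\gamma-1)$ rational. Then \eqref{radii} holds and $G\supset\{\underline d_\mu>\delta\}$. For (ii), take $\rho_n=\min(1,\theta_n^{1/(d+2)})$.
\end{proof}

Letting $\gamma\to\infty$ in (i) recovers the main theorem of \cite{MR}.

\section{Counterexamples on Cantor sets}

Condition (ii) has an exact converse.

\begin{theorem}\label{sharp}
Let $d>0$, and let $\theta_n>0$ be nonincreasing with $\sum_n\theta_n^{d/(d+2)}=\infty$. There are a compact subset $X$ of a Euclidean space, a probability measure $\mu$ with $\mu(B(x,r))\asymp r^d$ for $x\in X$ and $r\le1$, and a $\mu$-preserving homeomorphism of $X$, such that correlations decay at rate $O(\theta_n)$ and all the recurrence rates vanish almost everywhere.

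If $d$ is an integer, the same holds for a measurable map of $\T^d$ preserving Lebesgue measure.
\end{theorem}

The hypothesis $\underline d_\mu(x)>0$ of \cite{MR,RS} cannot be removed either, however fast the mixing is.

\begin{theorem}\label{zero}
For every sequence $\theta_n>0$ there is a measure-preserving homeomorphism of a compact subset of $\R$ such that correlations decay at rate $O(\theta_n)$ and, almost everywhere, $\underline d_\mu=0$, $\overline d_\mu=\log2/\log3$ and $\overline{\mathbf R}=0$.
\end{theorem}

Both theorems come from one construction. Let $\Sigma$ be the space of binary sequences $(y_1,y_2,\dots)$ with the uniform measure $\mu$. Let $\delta_0=1$ and $0<\delta_{\ell+1}\le\lambda\delta_\ell$, with $\lambda<1$. Put $\dist(y,y')=\delta_\ell$ when the longest common prefix of $y$ and $y'$ has length $\ell$. If $\lambda^D\le1/3$, the map $y\mapsto\sum_\ell\delta_{\ell-1}y_\ell\, e_{\ell\bmod D}$ is a bi-Lipschitz embedding into $\R^D$. By Tietze's theorem, a homeomorphism of $\Sigma$ can thus also be seen as the restriction of a continuous map of a torus.

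\begin{prop}\label{cantor}
Let $1\le i_1<i_2<\cdots$ be integers, let $L_0=0$, and let $L_1,L_2,\dots$ be powers of $2$ such that
\[4\le L_j\le2^{i_j},\qquad L_{j+1}\ge16L_j,\qquad\sum_jL_j2^{-i_j}=\infty .\]
There is a $\mu$-preserving homeomorphism $T$ of $\Sigma$ whose recurrence rates vanish almost everywhere and whose correlations decay at rate
\[C\,2^{-i_j}\delta_{i_j}^2\qquad\text{for }6L_{j-1}<n\le6L_j .\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $\delta_\ell=2^{-\ell/d}$ and $m_n=\min(\theta_n^{d/(d+2)},1/n)$. The sequence $m_n$ is nonincreasing. If it were summable we would have $nm_n\to0$, hence $m_n=\theta_n^{d/(d+2)}$ for large $n$, which is absurd. So the numbers $N_i=\#\{n:m_n\ge2^{-i}\}\le2^i$ satisfy $\sum_iN_i2^{-i}=\infty$.

Let $i_1$ be the first $i$ with $N_i\ge24$, and $i_{j+1}$ the first $i$ with $N_i\ge32N_{i_j}$. Let $L_j$ be the power of $2$ in $(N_{i_j}/12,N_{i_j}/6]$. Since $\sum_{i_j\le i<i_{j+1}}N_i2^{-i}\le64N_{i_j}2^{-i_j}$, Proposition~\ref{cantor} applies. For $n\le6L_j$ we have $m_n\ge2^{-i_j}$, so $2^{-i_j}\delta_{i_j}^2\le\theta_n$.

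If $d$ is an integer, dealing out the digits cyclically to $d$ binary expansions defines a map $\Sigma\to\T^d$ which is Lipschitz and an isomorphism of measure spaces. It carries the example to the torus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
Put $i_1=2$, $L_j=2^{i_j}$, and $\delta_\ell=\delta_{\ell-1}/3$ when $\ell$ is not one of the $i_j$. Given $i_j$, choose $\delta_{i_j}\le\delta_{i_j-1}/3$ so that $\delta_{i_j}\le2^{-ji_j}$ and $\delta_{i_j}^2\le\min_{n\le6L_j}\theta_n$. Then choose $i_{j+1}\ge\max(i_j+4,\,j|\log\delta_{i_j}|)$, and apply Proposition~\ref{cantor}.

We have $\mu(B(y,r))=2^{-\ell}$ for $\delta_\ell<r\le\delta_{\ell-1}$. Radii close to $\delta_{i_j}$ give $\underline d_\mu=0$. The radii $\delta_{i_{j+1}-1}$ and the bound $\delta_\ell\le3^{-\ell}$ give $\overline d_\mu=\log2/\log3$.
\end{proof}

\section{Smooth toral skew products}

Smoothness does not lower the critical exponent.

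\begin{theorem}\label{smooth}
Let $d\ge1$ be an integer and $0<\gamma<1+2/d$. There are a $C^\infty$ map
\[F(z,x)=(bz,\,x+\tilde\xi(z))\]
of $\T\times\T^d$, with $b$ an integer, and an $F$-invariant probability measure $\mu$, such that correlations decay at rate $O(n^{-\gamma})$ and, almost everywhere,
\[\underline d_\mu=\overline d_\mu=d\qquad\text{and}\qquad\underline{\mathbf R}=0 .\]
\end{theorem}

\begin{remark}
Theorem~\ref{smooth} does not cover the endpoint $\gamma=1+2/d$, non-integer $d$, or the upper rate. For those we only have the non-smooth examples of Theorem~\ref{sharp}.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorems~\ref{quenched} and~\ref{annealed}}

Since $X$ is doubling, there is $\kappa$ such that, for every $r$-separated family $(z_i)$, no point lies in more than $\kappa$ of the balls $B(z_i,10r)$.

\begin{lem}\label{signs}
Let $r\le1$, let $(z_i)$ be $r$-separated, and let $1\le L\le9$. Then
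\begin{multline*}
\sum_i\nu\{x\in B(z_i,r),\ x_n\in B(z_i,Lr)\}\\
\le\sum_i\mu(B(z_i,2r))\,\mu(B(z_i,(L+1)r))+9\kappa^2\theta_nr^{-2}.
\end{multline*}
\end{lem}

\begin{proof}
Take $r^{-1}$-Lipschitz functions with
\[1_{B(z_i,r)}\le\varphi_i\le1_{B(z_i,2r)},\qquad1_{B(z_i,Lr)}\le\psi_i\le1_{B(z_i,(L+1)r)}.\]
For any signs $s_i=\pm1$, the functions $\sum s_i\varphi_i$ and $\sum s_i\psi_i$ have norm at most $3\kappa/r$. Their correlation at time $n$ is therefore at most $9\kappa^2\theta_nr^{-2}$. Averaging over independent uniform signs removes the cross terms and leaves the sum over $i$ of the correlations of $\varphi_i$ and $\psi_i$.
\end{proof}

\begin{lem}\label{close}
For $\nu$-almost every $(\omega,x)$ with $x\in G$, we have $\dist(x_n,x)\ge\rho_n/13$ for all large $n$.
\end{lem}

\begin{proof}
Fix $M,\eta>0$ and let $A=\{x:\sum_n\mu(B(x,\rho_n))\le M\}$. Let $A_\eta$ be the set of $x\in A$ such that
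\[\mu(A\cap B(x,5s))\ge\eta\,\mu(B(x,s))\qquad\text{for all }s\le1.\]
Among the balls violating this inequality, the Vitali covering lemma selects disjoint ones whose fivefold enlargements cover $A\setminus A_\eta$. Hence $\mu(A\setminus A_\eta)\le\eta$.

Put $r=\rho_n/13$ and let $(z_i)$ be a maximal $r$-separated subset of $A_\eta$. As $B(z_i,3r)\subset B(y,\rho_n)$ for $y\in B(z_i,10r)$,
\[\mu(B(z_i,2r))\,\mu(B(z_i,3r))\le\frac1\eta\int_{A\cap B(z_i,10r)}\mu(B(y,\rho_n))\,d\mu(y).\]
Lemma~\ref{signs} with $L=2$ gives
\[\nu\{x\in A_\eta,\ \dist(x_n,x)<r\}\le\frac\kappa\eta\int_A\mu(B(y,\rho_n))\,d\mu(y)+C\theta_n\rho_n^{-2},\]
which is summable in $n$. Apply the Borel--Cantelli lemma, then let $\eta\to0$ and $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quenched}]
The first assertion follows from Lemma~\ref{close}. Fix $a>1$. For $k\ge1$, let $r=2^{-k-3}$, let $(z_i)$ be a maximal $r$-separated subset of $X$, and put $m_i=\mu(B(z_i,2r))$.

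\emph{Lower bound.} Let $E_k$ be the event that, for some $i$ and some $n\geq1$,
\[\rho_n\le13\cdot2^{-k},\qquad nm_i\le k^{-a},\qquad x\in B(z_i,r),\qquad x_n\in B(z_i,9r).\]
For each $n$, apply Lemma~\ref{signs} to those $z_i$ with $nm_i\le k^{-a}$. Summing over $n$,
\[\nu(E_k)\le k^{-a}\sum_i\mu(B(z_i,10r))+C\sum_{n:\ \rho_n\le13\cdot2^{-k}}4^k\theta_n .\]
Hence $\sum_k\nu(E_k)\le\kappa\sum_kk^{-a}+C'\sum_n\theta_n\rho_n^{-2}<\infty$.

Take $(\omega,x)$ that satisfies Lemma~\ref{close} and lies in finitely many $E_k$, and take $p$ as in the statement. Let $s\in(2^{-k-1},2^{-k}]$ with $k$ large, and suppose $n=\tau^\omega_{s,p}(x)$ is finite. Then $n$ is large, so $\rho_n/13\le\dist(x_n,x)<2^{-k}$. Choose $i$ with $x\in B(z_i,r)$. Then $x_n\in B(z_i,9r)$ and $B(z_i,2r)\subset B(x,s)$. Since $E_k$ does not occur,
\[n\,\mu(B(x,s))\ge nm_i>k^{-a}.\]

\emph{Upper bound.} As in \cite{BS,MR}, we use Kac's lemma. Partition $X$ into Borel sets $Q_i\subset B(z_i,r)$. On $\Omega\times Q_i$, the time $\tau^\omega_{2^{-k-1},p}(x)$ is at most the $(p+1)$-th return time of $S$ to $\Omega\times Q_i$, whose integral over this set is at most $p+1$. So the function
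\[f_k(\omega,x)=\mu(B(x,2^{-k}))\,\tau^\omega_{2^{-k-1},p}(x)\]
satisfies $\int f_k\,d\nu\le(p+1)\sum_i\mu(B(z_i,9r))\le(p+1)\kappa$. Therefore
\begin{equation}\label{kac}
\int\sum_kk^{-a}f_k\,d\nu<\infty ,
\end{equation}
and $k^{-a}f_k\to0$ almost everywhere. For $s\in(2^{-k-1},2^{-k}]$ we have $\mu(B(x,s))\tau^\omega_{s,p}(x)\le f_k$. As $k\asymp|\log s|$ and $a>1$ is arbitrary, both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{annealed}]
By \eqref{kac}, $k^{-a}\int f_k\,d\nu_x\to0$ for $\mu$-almost every $x$, which gives the upper bound.

Let $W=\{(\omega,x):x_n\ne x\text{ for all }n\ge1\}$, and let $Z$ be the set of $x\in G$ such that $\nu_x\{\omega:(\omega,x)\in W\}=0$. The set $W\cap(\Omega\times Z)$ is $\nu$-null, and so are its preimages under the iterates of $S$. Hence almost every orbit starting at a point $x\in Z$ returns exactly to $x$ infinitely often. By Theorem~\ref{quenched}, $\mu(Z)=0$.

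Thus, for almost every $x\in G$, Theorem~\ref{quenched} applies with $p=0$ on a set of positive $\nu_x$-measure. Using it with an exponent in $(1,a)$, we get $|\log r|^a\mu(B(x,r))\tau^\omega_{r,0}(x)\to\infty$ on that set. Fatou's lemma and $\mathbf T_{r,p}\ge\mathbf T_{r,0}$ give the lower bound.
\end{proof}

\subsection{Proof of Proposition~\ref{cantor}}

We build a stationary process in which nearby times that agree on a long prefix are forced to agree entirely. We then make it deterministic by recording the remaining randomness in very sparse digits.

\subsubsection*{The process}
Let $\omega=(\omega_t)_{t\in\Z}$ be i.i.d., with law $\P$ and shift $\vartheta$. Each $\omega_t$ consists of independent fair bits: bits $U_t(i)$ for $i\ge1$, and $\log_2L_j$ further bits for each $j\ge1$. Call $t$ a \emph{$j$-marker} if the latter all vanish. Call $[t,t+L_j)$ \emph{$j$-active} if $t$ is a $j$-marker and no other $j$-marker is at distance less than $L_j$ from $t$. The $j$-active intervals are disjoint, and a given $t$ starts one with probability at least $e^{-2}/L_j$.

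We define maps $c_j:\Z\to\Z$ and points $Y_t\in\Sigma$ recursively. Put $c_0(t)=t$, $i_0=0$ and
\[Y_t(i)=U_{c_j(t)}(i)\qquad\text{for }i_j<i\le i_{j+1}.\]
Call the fixed points of $c_j$ the \emph{$j$-roots}. To define $c_j(t)$, let $s=c_{j-1}(t)$. If $s$ lies in no $j$-active interval, put $c_j(t)=s$. Otherwise, $c_j(t)$ is the first $(j-1)$-root $s'$ of that interval such that $Y_{s'}$ and $Y_s$ have the same first $i_j$ digits.

Let $\mathcal F_i$ be generated by all the marker bits and all the $U_t(i')$ with $i'\le i$. The construction commutes with the shift, and induction on $j$ gives the following.
\begin{enumerate}[(a)]
\item $c_j(t)$ is a $j$-root, and $c_j(t)=c_j(t')$ implies $Y_t=Y_{t'}$.
\item $c_j$ is $\mathcal F_{i_j}$-measurable. Hence $Y_t(i)$ is a fair bit independent of $\mathcal F_{i-1}$.
\item $|c_j(t)-t|\le3L_j$. Both $c_j(t)$ and the first $i_{j+1}$ digits of $Y_t$ depend only on the $\omega_s$ with $|s-t|\le3L_j$.
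\end{enumerate}
For (c) one uses $2L_j+6L_{j-1}\le3L_j$.

\begin{lem}\label{roots}
The probability $\pi_j$ that $0$ is a $j$-root tends to $0$.
\end{lem}

\begin{proof}
Write $L=L_j$, $i=i_j$, $\pi=\pi_{j-1}$. The $j$-markers are independent of $c_{j-1}$ and of the first $i$ digits of the process. Consider a $j$-active interval, with first quarter $I$ and last quarter $I'$. For $y\in\{0,1\}^i$, let $u_y$ be the probability that $I$ contains a $(j-1)$-root with prefix $y$, and put $v=\sum_yu_y$. By (c), the corresponding event for $I'$ is independent of this one, and it has the same probability.

A $(j-1)$-root is lost at stage $j$ when an earlier one in the interval has the same prefix. The expected loss is $\pi L/4-v$ in $I$, and at least $\sum_yu_y^2\ge2^{-i}v^2$ in $I'$. Whether $v\le\pi L/8$ or not, the total is at least $2^{-i}\pi^2L^2/64$, because $L\le2^i$. By stationarity,
\[\pi_{j-1}-\pi_j\ge\frac{e^{-2}}{64}\,\pi_{j-1}^2L_j2^{-i_j}.\]
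Since $\sum L_j2^{-i_j}=\infty$, the limit of $\pi_j$ is zero.
\end{proof}

\subsubsection*{The map}
Define $\tilde\omega$ from $\omega$ by exchanging the bits $U_0(i)$ and $U_{c_j(0)}(i)$, for all $j\geq0$ and $i_j<i\le i_{j+1}$. By (b), the exchange at level $i$ is determined by the markers and the lower levels. So $\omega\mapsto\tilde\omega$ is a $\P$-preserving homeomorphism. The bits $U_0(i)$ of $\tilde\omega$ are the $Y_0(i)$. Enumerate its other bits as $Z(1),Z(2),\dots$; each depends on finitely many bits of $\omega$.

Given $\ell_1<\ell_2<\cdots$, let $\Phi(\omega)$ be obtained from $Y_0$ by inserting $Z(m)$ just after $Y_0(\ell_m)$, for every $m$. Then $\Phi$ is a homeomorphism onto $\Sigma$ carrying $\P$ to $\mu$. We put $T=\Phi\vartheta\Phi^{-1}$. The two arguments below each require only that $\ell_m$ be large enough in terms of $m$.

\subsubsection*{Recurrence}
Let $t_m$ be the least $n\ge1$ such that $Y_n=Y_0$ and $Z(m')\circ\vartheta^n=Z(m')$ for all $m'\le m$. By (a), each fibre of $c_j$ contains at most $2^m$ times $t$ with $t_m(\vartheta^t\omega)=\infty$. Counting such times in a long interval gives $\P(t_m=\infty)\le2^m\pi_j$. By Lemma~\ref{roots}, $t_m$ is almost surely finite.

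Choose $M_m$ with $\P(t_m>M_m)\le2^{-m}$, and require $\delta_{\ell_m}\le M_m^{-m}$. For $y=\Phi(\omega)$ we have $\dist(T^{t_m}y,y)\le\delta_{\ell_{m+1}}$. So, almost surely, for large $m$ and $\delta_{\ell_{m+1}}<r\le\delta_{\ell_m}$,
\[\tau_{r,0}(y)\le M_m\le r^{-1/m}.\]
Almost no point is periodic, so $\tau_{r,p}(y)=\tau_{r,0}(y)$ for small $r$. All the rates vanish.

\subsubsection*{Correlations}
Put $\eta_j=2^{-i_j}\delta_{i_j}^2$. For each $m$ and all but finitely many $j$, the bit $Z(m)$ is $\mathcal F_{i_j}$-measurable and depends only on the $\omega_s$ with $|s|\le3L_{j-1}$. We require $\delta_{\ell_m}\le\eta_j$ for the exceptional $j$.

Let $6L_{j-1}<n\le6L_j$ and $\|\varphi\|,\|\psi\|\le1$. In $\Phi$, replace by $0$ all the bits $Z(m)$ with $\delta_{\ell_m}\le\eta_j$. This changes $\varphi\circ\Phi$ and $\psi\circ\Phi\circ\vartheta^n$ by at most $\eta_j$. Call the new functions $f$ and $g$, and put $f_i=\E(f|\mathcal F_i)$, $g_i=\E(g|\mathcal F_i)$.

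The remaining bits $Z(m)$ are not exceptional for $j$. By (b), for $i\ge i_j$, $f_i$ is a function of these bits and of $Y_0(1),\dots,Y_0(i)$, and likewise for $g_i$ at time $n$. By (c), $f_{i_j}$ and $g_{i_j}$ are independent. For $i>i_j$,
\[f_i-f_{i-1}=(-1)^{Y_0(i)}a_i,\qquad g_i-g_{i-1}=(-1)^{Y_n(i)}b_i,\]
where $a_i,b_i$ are $\mathcal F_{i-1}$-measurable and bounded by $\delta_{i-1}$. Orthogonality of martingale differences gives
\[\mathrm{Cov}(f,g)=\sum_{i>i_j}\E\big[(-1)^{Y_0(i)+Y_n(i)}a_ib_i\big].\]
Given $\mathcal F_{i-1}$, the sign has mean zero unless $Y_0(i)$ and $Y_n(i)$ are read from the same bit $U_t(i)$. In that case $Y_0=Y_n$ by (a). This has probability at most $2^{-i_j}$, since the first $i_j$ digits of $Y_0$ and $Y_n$ are independent and uniform. Hence $|\mathrm{Cov}(f,g)|\le2^{-i_j}\sum_{i\ge i_j}\delta_i^2\le C\eta_j$. \qed

\subsection{Proof of Theorem~\ref{smooth}}

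Write $e(s)=e^{2\pi\sqrt{-1}\,s}$. Fix $\gamma'\in(\gamma,1+2/d)$, and then $\eps>0$ so small that $\gamma'-2\eps\ge\gamma$ and that $\beta=1-(11+2d)\eps$ satisfies $\beta(1+2/d)\ge\gamma'+\eps$. Put $\ell(n)=1+\lfloor\eps\log_3n\rfloor$ and fix an integer $b\ge3^{3/\eps}$, so that $b^{-\ell(n)}\le n^{-3}$.

\subsubsection*{The map}
Let $A=\{0,1,\#\}$ and let $\sigma$ be the shift on $A^\Z$. For $i\ge1$ and $1\le l\le d$, let $u(i,l)$ be the binary expansion of $di+l$. Put $\xi(w)=2^{-i}e_l$ if $w_0w_1\cdots$ begins with $\#u(i,l)\#$, and $\xi(w)=0$ if it begins with no such word. Write $\xi_t=\xi\circ\sigma^t$.

Let $\Gamma(w)\in\T$ have base-$b$ digits $w_0,w_1,\dots$, where $0,1,\#$ are read as $0,2,4$. The image of a cylinder of length $m$ has diameter at most $b^{-m}$, and it is at distance at least $b^{-m}$ from the image of the complement. Since $u(i,l)$ has length $O(\log(i+1))$, we can write $\xi=\tilde\xi\circ\Gamma$ with $\tilde\xi=\sum_{i,l}2^{-i}e_l\chi_{i,l}$, where each $C^s$ norm of the bump function $\chi_{i,l}$ grows polynomially in $i$. So $\tilde\xi$ is $C^\infty$, and this defines $F$. For every $\sigma$-invariant $P$, the measure $\mu=\Gamma_*P\otimes\mathrm{Leb}$ is $F$-invariant.

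For $n\ge1$, $k\in\Z^d$ and words $v,v'$ of length $\ell(n)$, with cylinders $[v],[v']$, put
\[\Delta_P=\int1_{[v]}\cdot1_{[v']}\circ\sigma^n\cdot e\Big(k\cdot\sum_{0\le t<n}\xi_t\Big)\,dP-1_{k=0}\,P[v]\,P[v'].\]
Say that $P$ satisfies $(*_C)$, where $C\ge1$, if
\[|\Delta_P|\le C(1+|k|^2)\,n^{-\gamma'}\qquad\text{for all }n,k,v,v'.\]
The inequality is trivial when $|k|>n^2$.

Property $(*_C)$ implies decay at rate $O(n^{-\gamma})$. Indeed, let $\|\varphi\|,\|\psi\|\le1$. Up to an error $n^{-3}$, we have $\varphi(\Gamma w,x)=\sum_v1_{[v]}(w)\varphi_v(x)$ with $\|\varphi_v\|\le1$, and likewise for $\psi$. The correlation of these sums is $\sum_{v,v',k}\hat\varphi_v(-k)\hat\psi_{v'}(k)\Delta_P$. Lipschitz functions are in the Sobolev space $H^1$, so by Cauchy--Schwarz this is $O(9^{\ell(n)}n^{-\gamma'})=O(n^{-\gamma})$.

\subsubsection*{Regular measures}
Call $P$ \emph{regular}, with parameters $(M,\alpha)$, if it is the law of $w_t=f(\zeta_{t-M},\dots,\zeta_{t+M})$, where:
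\begin{itemize}
\item $\zeta$ is i.i.d.\ on a finite alphabet $\mathcal A\supset A$, and each letter of $A$ has probability at least $\alpha>0$;
\item $f$ returns its central argument whenever all its arguments lie in $A$.
\end{itemize}
Let $\xi^I$ be the truncation of $\xi$ that keeps only the values $2^{-i}e_l$ with $i\le I$.

\begin{lem}\label{slots}
Let $P$ be regular, $I\ge1$ and $m=4M+3+\lceil\log_2(dI+d)\rceil$. Consider $g(w)\,e(\sum_tk_t\cdot\xi_t)$, where $|g|\le1$, $k_t\in\Z^d$ and the sum is finite. Suppose there are $h$ disjoint intervals of length $m$, called slots, such that $g$ does not depend on the $w_t$ in the slots, and such that on each slot $k_t$ is a constant vector outside $2^I\Z^d$. Then, for any values of $\zeta$ outside the slots, the average of this function over $\zeta$ in the slots has modulus at most $\exp(-h\alpha^m)$. The same holds with $\xi^I$ in place of $\xi$.
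\end{lem}

\begin{proof}
For a slot with vector $k$, choose $i\le I$ and $l$ with $e(2^{-i}k\cdot e_l)=-1$. Consider two fillings of the slot: $\#^m$, and $u(i,l)$ padded with at least $2M+1$ letters $\#$ on each side. Passing from one to the other changes $w$ only where $u(i,l)$ is written. It changes exactly one $\xi_t$, by $2^{-i}e_l$, so it changes the sign of the function.

The law of a slot is a mixture in which, with probability $2\alpha^m$, a fair coin chooses between these two fillings. The conditional average vanishes if some slot uses its coin. This gives the bound $(1-2\alpha^m)^h$.
\end{proof}

In particular, the uniform Bernoulli measure $P_0$ satisfies $(*_{C_0})$ for some $C_0$. For large $n$, the case $k=0$ follows from independence, and the case $0<|k|\le n^2$ from Lemma~\ref{slots} with $I=\lceil2\log_2n\rceil+1$ and slots in $[\ell(n),n)$.

\subsubsection*{A block with many close returns}
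Fix a regular $P$. In the next two lemmas, constants may depend on $P$ but not on the large integer $K\in4\Z$. Put
\[J=\lfloor K^{1/\eps-1}\rfloor,\quad N=(2J+3)K,\quad I=\lceil\log^2N\rceil,\quad Q=2^I,\quad\ell=\ell(100N).\]
Then $K\asymp N^\eps$ and $J\asymp N^{1-\eps}$. The variable $\xi^I_t$ depends only on $w_{[t,t+\ell)}$, and we view it in the group $\mathbb G=(Q^{-1}\Z/\Z)^d$. A \emph{test function} is a function
\[H=g_1(w_{[s,s+\ell)})\,g_2(w_{[t,t+\ell)})\,e\Big(k\cdot\sum_{s\le r<t}\xi^I_r\Big)\]
with $|g_1|,|g_2|\le1$, $0\le t-s\le100N$ and $|k|\le(t-s)^2$. Let $E_K$ be the event that, for some $n\in[K,N]$,
\[w_{[0,K/4)}=w_{[n,n+K/4)}\qquad\text{and}\qquad\sum_{0\le r<n}\xi^I_r=0\ \text{ in }\mathbb G.\]
Let $\Pi$ be the law of $\zeta_{[0,N)}$.

\begin{lem}\label{block}
For large $K$ there is a probability measure $\Lambda$ on $\mathcal A^{[0,N)}$ such that, for any values of $\zeta$ outside $[0,N)$:
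\begin{enumerate}[(i)]
\item every test function satisfies $|\int H\,d\Lambda-\int H\,d\Pi|\le C(1+|k|^2)N^{-\gamma'-\eps}$;
\item $\Lambda$-almost surely, $\sigma^rw\in E_K$ for at least $N/20$ times $r\in[0,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut $[0,N)$ into consecutive intervals $B_0,D_0,B_1,D_1,\dots,D_J,B_{J+1}$ of length $K$. Here the slot length is $m=O(\log\log N)$. So, in Lemma~\ref{slots}, each interval of length $K/4$ filled with slots contributes a factor at most $\eta=e^{-\sqrt K}$.

\emph{Step 1: few words in the $D_a$.} Call $H$ \emph{short} if $k=0$ or $t-s\le10K$; then $|k|\le100K^2$. Let $D$ be an interval of length $K$, and let $D^\circ$ be $D$ without its first and last $M$ places. When $\zeta$ is fixed outside $D$, a short $H$ is the product of two functions of $\zeta_D$:
\begin{itemize}
\item $e(k\cdot\sum\xi^I_r)$, summed over the interval of those $r\in[s,t)$ with $[r,r+\ell)\subset D^\circ$;
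\item a function of the first and last $2M$ letters of $\zeta_D$, and of $w$ on four subintervals of $D^\circ$ of length $\ell$, two of which are the extreme ones.
\end{itemize}
All these products lie in a vector space of dimension
\[O\big(K^{2d}\cdot K^2\cdot K^2\cdot3^{4\ell}\big)=O\big(N^{(8+2d)\eps}\big).\]
By Carath\'eodory's theorem, some probability measure on $\mathcal A^D$ carried by at most $N^{(9+2d)\eps}$ words integrates all of them as the law of $\zeta_D$ does. Let $\Lambda_0$ be obtained from $\Pi$ by using this measure independently on each $D_a$.

For short $H$, replacing one $D_a$ at a time gives $\int H\,d\Lambda_0=\int H\,d\Pi$. The same equality is trivial if $H$ depends on no $\zeta_{D_a}$. In the remaining case, $k\ne0$, $t-s>10K$ and $[s,t+\ell)$ comes within distance $M$ of some $D_a$. Then $[s+\ell,t)$ contains half of $B_a$ or of $B_{a+1}$. As $0<|k|<Q$, Lemma~\ref{slots} bounds both integrals by $\eta$. In all cases
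\begin{equation}\label{step1}
\Big|\int H\,d\Lambda_0-\int H\,d\Pi\Big|\le2\eta .
\end{equation}

\emph{Step 2: few positions in the fibre.} Let $q$ be the largest power of $2$ with $q^d\le N^\beta$, and cut $\mathbb G$ into $q^d$ cubes of side $1/q$. Choose independently a uniform point $z_c$ in each cube $c$. Then draw $V_0,\dots,V_J$ independently and uniformly among these $q^d$ points. Let $k\notin Q\Z^d$ and $\phi_c=\E\,e(k\cdot z_c)$. Then $\sum_c\phi_c=0$, and $1-|\phi_c|^2$, being the variance of $e(k\cdot z_c)$, is at most $C|k|^2q^{-2}$. So for $a\ne a'$,
\begin{equation}\label{jitter}
0\le\E\,e(k\cdot(V_{a'}-V_a))=q^{-2d}\sum_c(1-|\phi_c|^2)\le C|k|^2q^{-2-d}\le C'|k|^2N^{-\gamma'-\eps}.
\end{equation}

Let $\mathcal D$ be the density of $(V_{a+1}-V_a)_{0\le a<J}$ with respect to the uniform probability on $\mathbb G^J$. Put $t_a=\min D_a+K/4$ and $\mathbf s=(s_a)_{0\le a<J}$, where $s_a=\sum_{t_a\le r<t_{a+1}}\xi^I_r$. This vector depends only on $\zeta_{[0,N)}$. We define $\Lambda$ by normalising $\mathcal D(\mathbf s)\,d\Lambda_0$.

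Expand $\mathcal D(\mathbf s)=\sum_{\mathbf k}\hat{\mathcal D}(\mathbf k)\,e(\mathbf k\cdot\mathbf s)$ over $\mathbf k=(k_a)\in((\Z/Q\Z)^d)^J$, with $|\hat{\mathcal D}|\le1$. Given $H$, choose in each $B_{a+1}$, $0\le a<J$, an interval of length $K/4$ disjoint from $[s,s+\ell)$ and $[t,t+\ell)$. On it, $1_{[s,t)}$ has a constant value $\iota_a$, and the vector multiplying $\xi^I_r$ in $H\,e(\mathbf k\cdot\mathbf s)$ is $k_a+\iota_ak$. Put $\mathbf k^*=(-\iota_ak)_a$.

If $\mathbf k$ differs from $\mathbf k^*$ at $h$ indices, Lemma~\ref{slots} gives $|\int H\,e(\mathbf k\cdot\mathbf s)\,d\Lambda_0|\le\eta^h$. The terms $\mathbf k\ne\mathbf k^*$ thus contribute at most $(1+Q^d\eta)^J-1\le N^{-4}$ to $\int H\mathcal D(\mathbf s)\,d\Lambda_0$. For the last term there are two cases.
\begin{itemize}
\item If $\mathbf k^*=0$, it equals $\int H\,d\Lambda_0$.
\item If $\mathbf k^*\ne0$, then $|\int H\,d\Lambda_0|\le\eta$ by Lemma~\ref{slots}. The indices with $\iota_a=1$ form an interval, so $\hat{\mathcal D}(\mathbf k^*)$ is of the form estimated in \eqref{jitter}.
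\end{itemize}
Taking $H=1$ shows that the normalising constant is $1+O(N^{-4})$. Together with \eqref{step1}, this proves (i).

\emph{Step 3: returns.} Almost surely for $\Lambda$, the sums $s_0+\dots+s_{a-1}$, $0\le a\le J$, take at most $q^d$ values. So the pairs $(\zeta_{D_a},\,s_0+\dots+s_{a-1})$ take at most $N^{(9+2d)\eps+\beta}=N^{1-2\eps}\le J/2$ values. At least $J/2$ indices $a$ therefore share their pair with some $a'>a$.

For such $a$, let $n=t_{a'}-t_a$ and $r\in[t_a,t_a+K/4)$. The word $w_{[r,r+K/4)}$ and the sum of $\xi^I$ over $[t_a,r)$ are determined by $\zeta_{D_a}$, so they are repeated $n$ steps later. The sum of $\xi^I$ over $[t_a,t_{a'})$ is $0$, hence so is the sum over $[r,r+n)$. Thus $\sigma^rw\in E_K$ for at least $JK/8\ge N/20$ times $r$.
\end{proof}

\subsubsection*{The induction}
Put $c_0=e^{-5}/40$.

\begin{lem}\label{step}
Let $P$ be regular and satisfy $(*_{C_1})$, and let $\delta>0$. For large $K$ there is a regular $P'$ satisfying $(*_{C_1+\delta})$ such that $P'(E_K)\ge2c_0$ and $|P'(E)-P(E)|\le\delta$ for every event $E$ depending on $w_{[0,\ell)}$.
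\end{lem}

\begin{proof}
Independently of $\zeta$ and of each other, mark each time with probability $1/N$, and attach to each mark an independent word of law $\Lambda$. If $t$ is marked and no other mark lies within distance $2N$, overwrite $\zeta$ on the \emph{block} $[t,t+N)$ with the attached word. Then apply $f$, and let $P'$ be the resulting law.

Identifying $A$ with its unmarked letters, we see that $P'$ is regular with parameters $(M+3N,\alpha/2)$. Blocks are separated by gaps longer than $N$, and a given time starts a block with probability at least $e^{-5}/N$. So $P'(E_K)\ge2c_0$ by Lemma~\ref{block}(ii).

A test function involves a bounded number of blocks. Conditioning on the positions of the marks and applying Lemma~\ref{block}(i) to one block at a time, we get
\[\Big|\int H\,dP'-\int H\,dP\Big|\le C(1+|k|^2)N^{-\gamma'-\eps}.\]
This gives the last assertion. It remains to bound $\Delta_{P'}$ for $|k|\le n^2$.

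If $n\le100N$, replacing $\xi$ by $\xi^I$ costs $O(|k|n/Q)=O(N^{-4})$. Hence
\[|\Delta_{P'}-\Delta_P|\le C'N^{-\eps}(1+|k|^2)n^{-\gamma'}\le\delta(1+|k|^2)n^{-\gamma'}.\]
If $n>100N$ and $k=0$, then $\Delta_{P'}=0$ by independence. If $n>100N$ and $k\ne0$, we use Lemma~\ref{slots} with $\lceil2\log_2n\rceil+1$ in the role of $I$ and with slots in $[\ell(n),n)$.
\begin{itemize}
\item For $n\le e^{N^2}$, condition on the marks and use the coding of $P$. The slot length $m=O(\log\log n)$ is $O(\log N)$, so at least $n/(5m)$ slots fit outside the blocks.
\item For $n>e^{N^2}$, use the coding of $P'$. The slot length is $m=O(N+\log\log n)=O(\sqrt{\log n})$, and again at least $n/(5m)$ slots fit.
\end{itemize}
In both cases $|\Delta_{P'}|\le\exp(-n(\alpha/2)^m/(5m))\le e^{-\sqrt n}\le n^{-\gamma'}$ when $K$ is large.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{smooth}]
Starting from $P_0$, apply Lemma~\ref{step} repeatedly, with $\delta=c_02^{-j}$ at step $j$. Choose $K_j$ so large that $E_{K_1},\dots,E_{K_{j-1}}$ depend only on the first $\ell(100N_j)$ coordinates. The measures converge weakly to an invariant $P$. Since $\xi$ is continuous, $P$ satisfies $(*_{C_0+1})$. Also $P(E_{K_j})\ge c_0$ for all $j$, so $E=\limsup_jE_{K_j}$ has $P(E)\ge c_0$.

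The measure $\mu=\Gamma_*P\otimes\mathrm{Leb}$ has decay $O(n^{-\gamma})$. It is therefore mixing, and having no atoms, it gives measure zero to the periodic points. So the recurrence rates can be computed with $p=0$.

If $w\in E_{K_j}$ and $y=(\Gamma w,x)$, then for some $1\le n\le N_j$,
\[\dist(F^ny,y)\le b^{-K_j/4}+N_j/Q_j .\]
The right-hand side is smaller than any fixed negative power of $N_j$ when $j$ is large. Hence $\underline{\mathbf R}=0$ on a set of positive measure. As $F$ is Lipschitz, the set where the lower rate (with $p=0$) vanishes is forward invariant. By ergodicity it has full measure.

Finally, the Ornstein--Weiss theorem \cite{OW} states that, for an ergodic process on a finite alphabet,
\[\frac1m\log\min\{n\ge m:w_{[n,n+m)}=w_{[0,m)}\}\]
converges almost surely to the entropy. On $E$, this quantity tends to $0$ along a subsequence of $m=K_j/4$. So $P$ has zero entropy. By the Shannon--McMillan--Breiman theorem, $\Gamma_*P$ has local dimension $0$ almost everywhere, and $\mu$ has local dimension $d$.
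\end{proof}

\end{document}
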